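\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\SP}{\#\mathsf{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Kronecker coefficients inside conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gessel and Reutenauer proved in 1993 that for every conjugacy class $C\subseteq\fS_n$ the function
$$Q(C)=\sum_{\pi\in C}F_{\Des(\pi),n}$$
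is symmetric and Schur positive. What do its Schur coefficients count? This is Thrall's problem, open since 1942. We show that its constructive form contains the whole Kronecker problem. Each Schur coefficient is the dimension of a quotient of a Specht module, and this quotient has bases consisting of polytabloids. For any three partitions $\alpha,\beta,\gamma$ of the same size we give a shape for which every such basis contains exactly $g(\alpha,\beta,\gamma)$ tableaux of a simple prescribed form. This happens for products of $3$-cycles, and also for almost every cycle type. Without any reference to bases, we show that every coefficient of the plethysm $s_\nu[p_1^2]$ is a Schur coefficient of a conjugacy class. Finally, we prove that it is $\mathsf{NP}$-complete to decide whether some permutation has a given cycle type and a given descent set.
\end{abstract}

\section{Introduction}\label{sec:intro}

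Let $[n]=\{1,\ldots,n\}$ and let $\fS_n$ be the group of permutations of $[n]$. For $\pi\in\fS_n$ put $\Des(\pi)=\{i:\pi_i>\pi_{i+1}\}$. To a multiset $B$ of elements of $\fS_n$ one attaches
$$Q(B)=\sum_{\pi\in B}F_{\Des(\pi),n},$$
where the $F_{J,n}$ are the fundamental quasisymmetric functions. The multiset is \emph{symmetric} if $Q(B)$ is a symmetric function and \emph{fine} if $Q(B)$ is Schur positive. Our notation for symmetric functions follows \cite{EC2}. In particular $\mu'$ is the conjugate of $\mu$, $\omega s_\mu=s_{\mu'}$, and $f[g]$ denotes plethysm.

Bloom \cite{Blo} characterized the symmetric multisets and deduced a short proof that the class $C_\lambda$ of permutations with cycle type $\lambda$ is symmetric. Gessel and Reutenauer \cite{GR} had shown that $C_\lambda$ is fine, because $Q(C_\lambda)$ is the character of a higher Lie module. So we may write
$$Q(C_\lambda)=\sum_{\mu\vdash n}t(\lambda,\mu)\,s_\mu$$
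with nonnegative integers $t(\lambda,\mu)$. \emph{Thrall's problem} \cite{Thr} asks for a combinatorial interpretation of these integers. Following \cite{Pak}, we take this to mean at least that they count objects recognizable in polynomial time, that is, that they belong to $\SP$. Partitions are always written in unary. The types $(1^n)$ and $(2^n)$ are classical. Kra\'skiewicz and Weyman \cite{KW} solved the case of one cycle, and Huh, Jung, Kim and Yoo \cite{HJKY} recently solved the case of two. The type $(3^n)$ is open.

A better known problem of the same age concerns the \emph{Kronecker coefficients}
$$g(\alpha,\beta,\gamma)=\dim\,(S^\alpha\otimes S^\beta\otimes S^\gamma)^{\fS_m},$$
where $\alpha,\beta,\gamma\vdash m$ and $S^\alpha$ is the complex Specht module. The \emph{Kronecker problem}, number 10 in Stanley's list \cite{Sta}, asks for a combinatorial interpretation of $g$. One is known when one of the shapes is a hook \cite{Bla} or has two rows \cite{LP}, and for almost all triples \cite{PS}. Pak conjectures that none exists in general \cite[Conjecture~9.1]{Pak}. We also need the numbers
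$$g_k(\alpha,\beta,\gamma)=\dim\,(S^\alpha\otimes S^\beta\otimes S^\gamma)^{\fS_k\times\fS_{m-k}}\qquad(0\le k\le m),$$
so that $g_0=g$.

The number $t(\lambda,\mu)$ is the dimension of a natural quotient of $S^\mu$, which is spanned by the images of the polytabloids $e_T$. We call a set of tableaux a \emph{tableau basis} if its polytabloids give a basis of this quotient (Definition~\ref{def:basis}). Tableau bases always exist, and they can be chosen to consist of standard tableaux. Describing one is the constructive form of Thrall's problem. The model is Young's rule, where semistandard tableaux both count the multiplicity and index a basis.

Our main results are the following.
\begin{enumerate}
\item[a)] For all $\alpha,\beta,\gamma\vdash m$ there are an explicit $N=O(m^3)$ and an explicit shape $\mu$ with $t((3^N),\mu)=\sum_k g_k(\alpha,\beta,\gamma)$. In every tableau basis, a simple statistic takes the value $k$ exactly $g_k(\alpha,\beta,\gamma)$ times. So a constructive solution of Thrall's problem for $(3^N)$ solves the Kronecker problem.
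\item[b)] For almost every $\lambda\vdash n$, tableau bases for the single class $C_\lambda$ give in this way all Kronecker coefficients of $\fS_m$ for $m\le n^{1/7}$.
\item[c)] Every Schur coefficient of $s_\nu[p_1^2]$ is a number $t((3^N),\mu)$. So any solution of Thrall's problem, constructive or not, decomposes all Schur functors of $V\otimes V$.
\item[d)] Deciding whether some permutation of type $(3^N)$ has a given descent set is $\mathsf{NP}$-complete.
\end{enumerate}

We do not solve either problem. Nor do we show that an arbitrary $\SP$ formula for $t$ gives one for $g$. From such a formula we obtain the plethysm coefficients in c) and the sum in a), but we need a basis to isolate the term $k=0$.

The proofs are short, and two of their ingredients are borrowed. The first is the reduction of a multiplicity to a Levi subgroup on a face of the weight polytope, as used for Kronecker coefficients by Manivel \cite{Man}; see also Vallejo \cite{Val}. The second is to fill a half-space of weights in an exterior power and leave only its boundary free. Ikenmeyer, Mulmuley and Walter \cite{IMW} and Fischer and Ikenmeyer \cite{FI} did this to prove $\mathsf{NP}$-hardness for Kronecker and plethysm coefficients, and d) follows their method. For a)--c) we let the boundary carry a tensor product of representations of general linear groups. The point in a) and b) is that the multiplicity space then acquires a grading which every tableau basis must respect. A result in the same spirit, for reduced Kronecker coefficients, is due to Ikenmeyer and Panova \cite{IP}.

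Section~\ref{sec:prelim} translates polytabloids into products of necklaces and proves the splitting lemma on which everything rests. Section~\ref{sec:main} states the main theorem and its corollaries, and its subsections contain the proofs of a)--d).

\section{Preliminaries}\label{sec:prelim}

Fix $\lambda\vdash n$, and let $c_a$ be the number of its parts equal to $a$. Cut $[n]$ into consecutive intervals of lengths $\lambda_1,\lambda_2,\ldots$, which we call \emph{blocks}. Let $Z_\lambda\subseteq\fS_n$ be generated by the cycles $(k+1,\ldots,k+a)$ on the blocks and by the order-preserving exchanges of two blocks of equal length. This group is the centralizer of a permutation of type $\lambda$. Let $\psi_\lambda$ be its linear character with value $\zeta_a=e^{2\pi i/a}$ on each generating $a$-cycle and value $1$ on each exchange.

\begin{thm}[\cite{GR}; see also {\cite[Chapter~8]{Reu}}]\label{thm:GR}
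The function $Q(C_\lambda)$ is the Frobenius characteristic of the representation of $\fS_n$ induced from $\psi_\lambda$.
\end{thm}

By Frobenius reciprocity, $t(\lambda,\mu)$ is the dimension of
$$K(\lambda,\mu)=S^\mu\big/\operatorname{span}\{zv-\psi_\lambda(z)v:\ z\in Z_\lambda,\ v\in S^\mu\}.$$
A \emph{tableau} $T$ of shape $\mu$ is a bijective filling of the diagram of $\mu$ by $[n]$. We use three facts about the polytabloids $e_T\in S^\mu$, for which see \cite[Chapter~7]{Ful}. They satisfy $\sigma e_T=e_{\sigma T}$. The column group of $T$ acts on $e_T$ by the sign. Those with $T$ standard form a basis of $S^\mu$.

\begin{definition}\label{def:basis}
A \emph{tableau basis} for $(\lambda,\mu)$ is a set $\mathcal T$ of tableaux of shape $\mu$ such that the family of images of the $e_T$, for $T\in\mathcal T$, is a basis of $K(\lambda,\mu)$.
\end{definition}

We next rewrite $K(\lambda,\mu)$ in terms of the general linear group. Let $V=\CC^d$ have basis $v_1,\ldots,v_d$, and call the elements of $[d]$ \emph{letters}. Let $f_i\in\mathfrak{gl}(V)$ send $v_i$ to $v_{i+1}$ and kill the other basis vectors. For a polynomial $\GL(V)$-module $P$ with weight spaces $P_\theta$, and a partition $\eta$ with at most $d$ parts, set
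$$P[\eta]=P_\eta\Big/\sum_{i=1}^{d-1}f_i\big(P_{\eta+\epsilon_i-\epsilon_{i+1}}\big).$$
Here the $\epsilon_i$ are the unit vectors. The dimension of $P[\eta]$ is the multiplicity in $P$ of the irreducible module of highest weight $\eta$.

The group $\fS_n$ permutes the factors of $V^{\otimes n}$. Define the $\GL(V)$-module
$$P(\lambda)=V^{\otimes n}\big/\operatorname{span}\{zv-\sgn(z)\psi_\lambda(z)v:\ z\in Z_\lambda,\ v\in V^{\otimes n}\}.$$
For a tableau $T$ with at most $d$ columns, let $j_k$ be the column containing $k$ and put $v_T=v_{j_1}\otimes\cdots\otimes v_{j_n}$. The \emph{column word} of the block $\{k+1,\ldots,k+a\}$ is $j_{k+1}\cdots j_{k+a}$.

\begin{lemma}\label{lem:columns}
If $\mu_1\le d$, there is an isomorphism $P(\lambda)[\mu']\to K(\lambda,\mu)$ that sends the image of $v_T$ to the image of $\pm e_T$ for every tableau $T$ of shape $\mu$. In particular the character of $P(\lambda)$ is $\omega Q(C_\lambda)$ in $d$ variables.
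\end{lemma}

\begin{proof}
Put $\eta=\mu'$ and fix a tableau $T_0$ of shape $\mu$. The orbit of $v_{T_0}$ is a basis of $(V^{\otimes n})_\eta$, and its stabilizer is the column group of $T_0$. Hence
$$\phi(\sigma v_{T_0})=\sgn(\sigma)\,e_{\sigma T_0}$$
defines a surjection $\phi:(V^{\otimes n})_\eta\to S^\mu$. It satisfies $\phi(v_T)=\pm e_T$ and $\phi(\sigma v)=\sgn(\sigma)\sigma\phi(v)$.

The permutation module $(V^{\otimes n})_\eta$ contains $S^\eta\cong S^\mu\otimes\sgn$ exactly once. So the kernel of $\phi$ is the sum of the other isotypic components. By Schur--Weyl duality $V^{\otimes n}[\eta]\cong S^\eta$, so the projection onto $V^{\otimes n}[\eta]$ has the same kernel. Thus $\phi$ induces an isomorphism $V^{\otimes n}[\eta]\to S^\mu$. Finally,
$$\phi\big(zv-\sgn(z)\psi_\lambda(z)v\big)=\sgn(z)\big(z\phi(v)-\psi_\lambda(z)\phi(v)\big),$$
so the relations defining the two quotients correspond.
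\end{proof}

To describe $P(\lambda)$, let $U_a$ be the quotient of $V^{\otimes a}$ on which the cycle $(1,\ldots,a)$ acts by $(-1)^{a-1}\zeta_a$. Rotating a word multiplies its image in $U_a$ by a nonzero scalar. We obtain a basis of $U_a$ by choosing one word from each rotation class with nonzero image, and we call these basis vectors \emph{necklaces}. Every primitive word, meaning one whose $a$ rotations are distinct, has nonzero image. When $a$ is odd, no other word does. Since an exchange of two blocks of length $a$ has sign $(-1)^a$, we have
\begin{equation}\label{eq:P}
P(\lambda)=\bigotimes_{a\text{ odd}}\Lambda^{c_a}U_a\ \otimes\bigotimes_{a\text{ even}}\operatorname{Sym}^{c_a}U_a .
\end{equation}
The nonzero products of necklaces, taken up to sign, form a basis of $P(\lambda)$ whose elements we call \emph{monomials}. The image of $v_T$ in $P(\lambda)$ is either zero or a nonzero multiple of a single monomial $M(T)$, namely the product of the necklaces given by the column words of the blocks. In particular $M(T)$ is defined for every member of a tableau basis.

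\begin{definition}
A \emph{height function} is a real vector $\tau=(\tau_1\ge\cdots\ge\tau_d)$. The \emph{height} of a weight $\theta$, or of a vector of that weight, is $\sum_i\tau_i\theta_i$. We write $P^{\tp}$ for the sum of the nonzero weight spaces of $P$ of greatest height. We write $G_\tau$ for the block diagonal subgroup of $\GL(V)$ that mixes only letters of equal height.
\end{definition}

Note that $P^{\tp}$ is a $G_\tau$-module, and that $(P\otimes P')^{\tp}=P^{\tp}\otimes P'^{\tp}$.

\begin{lemma}\label{lem:split}
Let $P$ be a polynomial $\GL(V)$-module and let $\eta$ be a partition with at most $d$ parts whose height is that of $P^{\tp}$. Suppose $P^{\tp}=\bigoplus_k R_k$ as a $G_\tau$-module, and let $r_k$ be the multiplicity in $R_k$ of the irreducible $G_\tau$-module of highest weight $\eta$.
\begin{enumerate}
\item[a)] We have $\dim P[\eta]=\sum_k r_k$.
\item[b)] If $P=P(\lambda)$ and every $R_k$ is spanned by monomials, then every tableau basis for $(\lambda,\eta')$ contains exactly $r_k$ tableaux $T$ with $M(T)\in R_k$.
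\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau_i>\tau_{i+1}$, then $\eta+\epsilon_i-\epsilon_{i+1}$ is higher than $P^{\tp}$, so its weight space is zero. If $\tau_i=\tau_{i+1}$, then this weight space lies in $P^{\tp}$, and $f_i$ preserves each $R_k$. Therefore
\begin{equation}\label{eq:split}
P[\eta]=\bigoplus_k\Big((R_k)_\eta\Big/\sum_{i:\ \tau_i=\tau_{i+1}}f_i\big((R_k)_{\eta+\epsilon_i-\epsilon_{i+1}}\big)\Big).
\end{equation}
The $k$th summand has dimension $r_k$, which gives a).

In case b), a monomial of weight $\eta$ lies in exactly one $R_k$. By Lemma~\ref{lem:columns}, a tableau basis therefore gives a basis of the direct sum \eqref{eq:split} in which each vector lies in one summand. The vectors lying in a given summand form a basis of it.
\end{proof}

For a $\GL(V)$-module $U$ we write $U=U^+\oplus U^0\oplus U^-$ according to the sign of the height, and we write $\det U^+$ for the highest exterior power of $U^+$.

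\begin{lemma}\label{lem:fill}
If $0\le m\le\dim U^0$ and $N=\dim U^++m$, then
$$(\Lambda^N U)^{\tp}=\det U^+\otimes\Lambda^mU^0.$$
\end{lemma}

\begin{proof}
Take a basis of weight vectors of $U$. The total height of $N$ distinct basis vectors is at most the sum of all the positive heights. Equality holds exactly when we take every vector of positive height and none of negative height.
\end{proof}

\section{Embedding the Kronecker problem}\label{sec:main}

To state the main theorem we need a shape and a statistic.

\begin{notation}\label{not:shape}
Let $\alpha,\beta,\gamma\vdash m$ with $m\ge1$, and pad their conjugates with zeros to length $m$. Put
$$N=\frac{10m^3+2m}{3}.$$
Let $\mu(\alpha,\beta,\gamma)\vdash 3N$ be the shape whose $3m$ columns have lengths
$$\underbrace{6m^2-1+\alpha'_1,\ \ldots,\ 6m^2-1+\alpha'_m}_{A},\quad
\underbrace{3m^2+\beta'_1,\ \ldots,\ 3m^2+\beta'_m}_{B},\quad
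\underbrace{m^2+\gamma'_1,\ \ldots,\ m^2+\gamma'_m}_{C}.$$
It is a staircase with three steps, with $\alpha$, $\beta$ and $\gamma$ hanging beneath them. From now on $A$, $B$ and $C$ denote these three groups of columns, or the corresponding sets of letters.
\end{notation}

\begin{definition}
A word of length $3$ is \emph{reversed} if it is a rotation of a word $xzy$ with $x\in A$, $y\in B$ and $z\in C$. A block is \emph{reversed} in a tableau if its column word is.
\end{definition}

\begin{thm}\label{thm:main}
Let $\mu=\mu(\alpha,\beta,\gamma)$.
\begin{enumerate}
\item[a)] We have $\displaystyle t((3^N),\mu)=\sum_{k=0}^m g_k(\alpha,\beta,\gamma)$.
\item[b)] Every tableau basis for $((3^N),\mu)$ contains exactly $g_k(\alpha,\beta,\gamma)$ tableaux with $k$ reversed blocks. In particular it contains exactly $g(\alpha,\beta,\gamma)$ tableaux with no reversed block.
\end{enumerate}
\end{thm}

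\begin{exa}
For $m=1$ we have $N=4$ and $\mu'=(6,4,2)$. The monomials of this weight are
$$112\wedge113\wedge122\wedge123\qquad\text{and}\qquad112\wedge113\wedge122\wedge132 .$$
Here $t((3^4),\mu)=2$, and a tableau basis has one tableau for each monomial. Only the second has a reversed block, in agreement with $g((1),(1),(1))=1$.
\end{exa}

We record two consequences before giving the proof.

\begin{corollary}\label{cor:sharpP}
Suppose that tableau bases for all pairs $((3^N),\mu)$ can be chosen so that membership is decidable in polynomial time. Then the Kronecker coefficients are in $\SP$.
\end{corollary}

\begin{proof}
Count the tableaux of shape $\mu(\alpha,\beta,\gamma)$ that belong to the basis and have no reversed block. They have $O(m^3)$ boxes, and both conditions can be checked in polynomial time.
\end{proof}

Thus Pak's conjecture on Kronecker coefficients would rule out such a solution of Thrall's problem. In the other direction, the Kronecker problem is the only obstacle to counting at these shapes.

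\begin{corollary}
If the Kronecker coefficients are in $\SP$, then so are the numbers $t((3^N),\mu(\alpha,\beta,\gamma))$.
\end{corollary}

\begin{proof}
Restrict the three Specht modules to $\fS_k\times\fS_{m-k}$. This writes $g_k$ as a sum of products of three Littlewood--Richardson coefficients and two Kronecker coefficients. Now apply Theorem~\ref{thm:main}~a).
\end{proof}

The rest of the section proceeds as follows.
\begin{itemize}
\item Subsection~\ref{subsec:proof} proves Theorem~\ref{thm:main}.
\item Subsection~\ref{subsec:almost} extends part b) to almost every cycle type.
\item Subsection~\ref{subsec:pleth} embeds plethysm coefficients, with no assumption about bases.
\item Subsection~\ref{subsec:des} treats descent sets.
\end{itemize}

\subsection{Products of $3$-cycles}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=3m$, and give the letters of $A$, $B$ and $C$ the heights $3$, $-1$ and $-2$. Write $V=V_A\oplus V_B\oplus V_C$ accordingly, so that $G_\tau=\GL(V_A)\times\GL(V_B)\times\GL(V_C)$. By \eqref{eq:P} the module attached to the type $(3^N)$ is $\Lambda^NU_3$. The necklaces of nonnegative height are the following, where a type lists the groups of the letters up to rotation.
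\begin{center}
\begin{tabular}{l|cccccc}
type & $AAA$ & $AAB$ & $AAC$ & $ABB$ & $ABC$ & $ACB$\\
\hline
height & $9$ & $5$ & $4$ & $1$ & $0$ & $0$\\
number & $(m^3-m)/3$ & $m^3$ & $m^3$ & $m^3$ & $m^3$ & $m^3$
\end{tabular}
\end{center}
The remaining types $ACC$, $BBB$, $BBC$, $BCC$ and $CCC$ have negative height. Hence
$$\dim U_3^+=(10m^3-m)/3=N-m.$$

In the necklaces of positive height, each letter of $A$ occurs $(m^2-1)+2m^2+2m^2+m^2$ times. Each letter of $B$ occurs $m^2+2m^2$ times, and each letter of $C$ occurs $m^2$ times. So
\begin{equation}\label{eq:det}
\det U_3^+\cong(\det V_A)^{6m^2-1}\otimes(\det V_B)^{3m^2}\otimes(\det V_C)^{m^2}.
\end{equation}
Let $Y$ and $Y'$ be spanned by the necklaces of types $ABC$ and $ACB$. Each is a $G_\tau$-submodule isomorphic to $V_A\otimes V_B\otimes V_C$, and $U_3^0=Y\oplus Y'$. By Lemma~\ref{lem:fill},
\begin{equation}\label{eq:Rk}
(\Lambda^NU_3)^{\tp}=\bigoplus_{k=0}^mR_k,\qquad R_k=\det U_3^+\otimes\Lambda^{k}Y'\otimes\Lambda^{m-k}Y .
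\end{equation}
The submodule $R_k$ is spanned by the monomials of greatest height that contain exactly $k$ reversed necklaces.

By \eqref{eq:det}, $\mu'$ is the weight of $\det U_3^+$ plus the concatenation $(\alpha',\beta',\gamma')$. The latter has height $3m-m-2m=0$, so Lemma~\ref{lem:split} applies with $\eta=\mu'$. The number $r_k$ is the multiplicity in $\Lambda^kY'\otimes\Lambda^{m-k}Y$ of the irreducible $G_\tau$-module of highest weight $(\alpha',\beta',\gamma')$.

It remains to compute $r_k$. The module $\Lambda^kY'\otimes\Lambda^{m-k}Y$ is isomorphic to the part of
$$V_A^{\otimes m}\otimes V_B^{\otimes m}\otimes V_C^{\otimes m}$$
on which $\fS_k\times\fS_{m-k}$, acting diagonally, acts by the sign. By Schur--Weyl duality in each factor, $r_k$ is the multiplicity of the sign character of this subgroup in
$$S^{\alpha'}\otimes S^{\beta'}\otimes S^{\gamma'}\cong S^\alpha\otimes S^\beta\otimes S^\gamma\otimes\sgn .$$
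So $r_k=g_k(\alpha,\beta,\gamma)$, and both parts follow from Lemma~\ref{lem:split}.
\end{proof}

No height function can separate $Y$ from $Y'$, because the two spaces have the same weights. This is why part a) gives a sum, and why we need a basis to pick out $g$.

We remark that the same proof applies to the action of $\fS_n$ by conjugation on a single class, whose decomposition is left open in \cite{PS}. There $\psi_\lambda$ is replaced by the trivial character, so the constant words $xxx$ also become necklaces. Theorem~\ref{thm:main} then holds with $N$ increased by $m$ and with three more boxes in each column of $A$.

\subsection{Almost every cycle type}\label{subsec:almost}

Cycles of other lengths do not interfere, provided that we give them columns of their own.

\begin{thm}\label{thm:general}
Let $\lambda\vdash n$, $m\ge1$ and $s\ge2$. Suppose that
$$c_3\ge(s+6m)^3\qquad\text{and}\qquad c_b\le(s-1)^4\ \text{ for all odd }b\ge5.$$
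Then there are three consecutive groups $A,B,C$ of $m$ columns each, and a product $\xi$ of necklaces, with the following property. For all $\alpha,\beta,\gamma\vdash m$ there is a shape $\mu\vdash n$ such that every tableau basis for $(\lambda,\mu)$ contains exactly $g(\alpha,\beta,\gamma)$ tableaux in which no block is reversed and the blocks of length other than $3$ give $\xi$.
\end{thm}

\begin{proof}
If $s<c_1<s+3m$, replace $s$ by $c_1$. Setting $D=s+3m$, we now have $c_3\ge D^3$, and either $c_1\le s$ or $c_1\ge D$. Take $d=n$ and $L=10n^2$. We assign heights to the letters, in order, as follows.
\begin{itemize}
\item The first $s$ letters form a set $W$ and have heights $\tau_i=L-i$.
\item The next $3m$ letters form $A$, $B$ and $C$ and have heights $3$, $-1$ and $-2$.
\item The next $u$ letters have strictly decreasing heights in the open interval $(-2\tau_1,-2\tau_1+1)$. The number $u$ is chosen below.
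\item The remaining letters have strictly decreasing heights below $-2\tau_1$.
\end{itemize}

First consider the factor $\Lambda^{c_3}U_3$ of \eqref{eq:P}. A necklace on the first $D$ letters has positive height if it meets $W$. A necklace using a later letter has negative height, except for the $u$ necklaces $11y$ with $D<y\le D+u$, which have positive height. So $U_3^0=Y\oplus Y'$ as before, and $\dim U_3^+=N_0+u$, where $N_0\le(D^3-D)/3$ does not depend on $u$. Choose $u=c_3-m-N_0$. Then $u\ge0$ and $D+u\le n$, and $(\Lambda^{c_3}U_3)^{\tp}$ is the sum of modules $R_k$ defined as in \eqref{eq:Rk}.

In the set of all necklaces of length $3$ on $D$ letters, each letter occurs $D^2-1$ times. The necklaces among these that are not of positive height use only $A\cup B\cup C$. By \eqref{eq:det} they contain each letter of $A$, $B$ and $C$ exactly $3m^2$, $6m^2-1$ and $8m^2-1$ times respectively. Hence the weight of $\det U_3^+$ has the entries
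$$D^2-1,\qquad D^2-1-3m^2,\qquad D^2-6m^2,\qquad D^2-8m^2$$
on $W$, $A$, $B$ and $C$, except that the first entry is larger by $2u$. These are followed by $u$ ones and then by zeros. This weight is a partition, and it drops by at least $m$ on entering each of $A$, $B$ and $C$.

Next consider the factor of \eqref{eq:P} for a length $b\notin\{1,3\}$ with $b\le n$. A necklace on $W$ has height at least $b(L-s)$. Any other necklace has height at most $(b-1)(L-1)+3$, which is smaller. There are at least $(s-1)^{b-1}$ necklaces on $W$, since we may follow the letter $1$ by any word in the letters $2,\ldots,s$. This number is at least $1$, and it is at least $c_b$ when $b$ is odd. So the monomials of greatest height in this factor use only letters of $W$. For $b=1$ the only monomial of greatest height is $v_1\wedge\cdots\wedge v_{c_1}$, which uses all or none of $A\cup B\cup C$.

Let $\Xi$ be the set of monomials of greatest height in the product of the factors with $b\ne3$. We have just seen that each of them spans a one-dimensional $G_\tau$-module. So its weight is constant on each of $A$, $B$ and $C$. The weight also weakly decreases wherever $\tau$ strictly decreases, since otherwise exchanging two letters would produce a higher weight. It is therefore a partition. Moreover,
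$$P(\lambda)^{\tp}=\bigoplus_{\xi\in\Xi}\ \bigoplus_{k=0}^m\ \CC\xi\otimes R_k$$
is a decomposition into $G_\tau$-submodules spanned by monomials.

Fix any $\xi\in\Xi$ and put
$$\eta=\wt(\xi)+\wt(\det U_3^+)+(0^s,\alpha',\beta',\gamma',0,\ldots,0).$$
By the above, $\eta$ is a partition of $n$ with the height of $P(\lambda)^{\tp}$. As in the proof of Theorem~\ref{thm:main}, its multiplicity in $\CC\xi\otimes R_0$ is $g(\alpha,\beta,\gamma)$. Lemma~\ref{lem:split}~b) with $\mu=\eta'$ completes the proof.
\end{proof}

\begin{corollary}
The proportion of partitions $\lambda\vdash n$ for which the conclusion of Theorem~\ref{thm:general} holds for all $m\le n^{1/7}$ tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Take $s=\lceil n^{1/7}\rceil$. By a theorem of Erd\H os and Lehner \cite{EL}, almost every partition of $n$ has at most $\sqrt n\log n$ parts, and this is less than $(s-1)^4$ for large $n$. Put $k=(7s)^3$, so that $k=o(\sqrt n)$. The proportion of partitions with $c_3\ge k$ is $p(n-3k)/p(n)$, where $p$ is the partition function. This tends to $1$ by the Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$.
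\end{proof}

\subsection{Plethysm coefficients}\label{subsec:pleth}

We now give an embedding that makes no reference to bases. Recall that $\langle s_\nu[p_1^{\,j}],s_\kappa\rangle$ is the multiplicity of $\mathbb S_\kappa(X)$ in $\mathbb S_\nu(X^{\otimes j})$, where $\mathbb S$ denotes a Schur functor and $X$ is a vector space of dimension at least $\ell(\kappa)$.

\begin{thm}\label{thm:pleth}
Let $a\ge3$ be odd, let $m\ge1$, and put $q=(a-1)m$. Let $N_0$ be the number of rotation classes of primitive words of length $a$ on $q$ letters, and put $r=aN_0/q$. For $\nu\vdash m$ and $\kappa\vdash q$, let $\mu$ be the shape with column lengths
$$r+\kappa_1,\ \ldots,\ r+\kappa_q,\ \nu'_1,\ \ldots,\ \nu'_m .$$
Then
$$t\big((a^{N_0+m}),\mu\big)=\big\langle s_\nu[p_1^{\,a-1}],s_\kappa\big\rangle .$$
\end{thm}

\begin{proof}
Take $V=X\oplus X'$ with $\dim X=q$ and $\dim X'=m$. Give the letters of $X$ height $1$ and those of $X'$ height $1-a$. A necklace with $j$ letters from $X'$ then has height $a(1-j)$.

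The necklaces of positive height are thus the $N_0$ necklaces on the letters of $X$. Each such letter occurs $r$ times among them, so $\det U_a^+\cong(\det X)^r$. The necklaces $x^{a-1}y$ with $x\neq y$ show that $N_0\ge q(q-1)$. Hence $r\ge a(q-1)\ge m$, and $\mu$ is indeed a shape.

A necklace of height zero has a unique rotation that ends in its letter from $X'$. So $U_a^0\cong X^{\otimes(a-1)}\otimes X'$. By Lemma~\ref{lem:fill} and the dual Cauchy formula,
$$(\Lambda^{N_0+m}U_a)^{\tp}\cong(\det X)^r\otimes\bigoplus_{\rho\vdash m}\mathbb S_\rho\big(X^{\otimes(a-1)}\big)\otimes\mathbb S_{\rho'}(X').$$
The weight $(\kappa,\nu')$ has height $q+(1-a)m=0$. The theorem now follows from Lemma~\ref{lem:columns} and Lemma~\ref{lem:split}~a).
\end{proof}

For $a=3$ we have $r=4m^2-1$ and $N_0+m=(8m^3+m)/3$. The shape $\mu$ is a rectangle with $\nu$ attached on its right and $\kappa'$ attached below it.

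\begin{corollary}
If the numbers $t((3^N),\mu)$ are in $\SP$, then so are the plethysm coefficients
$$\big\langle s_\nu[p_1^2],s_\kappa\big\rangle=\sum_{\alpha,\beta\vdash m}c^\kappa_{\alpha\beta}\,g(\alpha,\beta,\nu),$$
where the $c^\kappa_{\alpha\beta}$ are Littlewood--Richardson coefficients.
\end{corollary}

\subsection{Descent sets}\label{subsec:des}

We return to the permutations themselves. Gessel and Reutenauer \cite{GR} expressed the number of permutations with given cycle type and descent set as a scalar product of symmetric functions. Our last result shows that even deciding whether this number is zero is hard.

\begin{thm}
Given $N$ in unary and $J\subseteq[3N-1]$, it is $\mathsf{NP}$-complete to decide whether some permutation of cycle type $(3^N)$ has descent set $J$.
\end{thm}

\begin{proof}
The problem is plainly in $\mathsf{NP}$. We reduce from the following problem, which is $\mathsf{NP}$-hard by \cite{HWW}. Given distinct positive integers $x_1>\cdots>x_{3m}$ with sum $mb$, can they be partitioned into $m$ triples, each with sum $b$? We may assume that at least $m$ triples have sum $b$, since otherwise the answer is no.

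Take $d=3m$ and $\tau_i=3x_i-b$. These heights strictly decrease and sum to zero. Put
$$N=\dim U_3^++m\qquad\text{and}\qquad\eta=\wt(\det U_3^+)+(1,\ldots,1).$$
Both can be computed in polynomial time, and $N=O(m^3)$. By Lemma~\ref{lem:fill}, $\eta$ has the height of $(\Lambda^NU_3)^{\tp}$. A monomial of weight $\eta$ consists of all the necklaces of positive height, together with $m$ necklaces of height zero that use every letter once. As a triple has two cyclic orders, the number of these monomials is $2^m$ times the number of partitions into triples with sum $b$.

For a weight $\theta$ with sum $3N$, let $I(\theta)$ be the set of its partial sums that lie in $[3N-1]$. The involution $\omega$ acts on a symmetric function by complementing the sets in its fundamental expansion. So by Lemma~\ref{lem:columns}, $\dim(\Lambda^NU_3)_\theta$ is the number of permutations of type $(3^N)$ whose ascent set is contained in $I(\theta)$.

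Suppose that such a permutation has its ascent set inside $I(\eta)$ but has no ascent at $\eta_1+\cdots+\eta_i$, for some $i<d$. Then it is also counted for the weight $\theta=\eta+\eta_{i+1}(\epsilon_i-\epsilon_{i+1})$. Since $\eta_{i+1}\ge1$, this weight is higher than $\eta$, which is impossible. So every permutation counted for $\eta$ has ascent set exactly $I(\eta)$.

Consequently, with $J=[3N-1]\setminus I(\eta)$, the number of permutations of type $(3^N)$ with descent set $J$ is $2^m$ times the number of partitions into triples with sum $b$.
\end{proof}

\end{document}
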